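# Miscible displacement through porous media with purely longitudinal dispersion and singular wells

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove existence of weak solutions to the planar Peaceman model with measure wells when both the molecular diffusion and the transverse dispersivity are zero. The dispersion tensor then has rank at most one, and the energy controls no derivative across the streamlines. For point wells in a regular reservoir, we treat every choice of well rates under an explicit condition on the viscosity. The condition holds for all affine laws, and for Koval's law with mobility ratio up to 7. For any positive $C^2$ viscosity, discontinuous coefficients and well measures with at least three points in their support, we treat a dense $G_\delta$ set of well rates. The existence theorem of Droniou and Talbot [*Ann. Inst. H. Poincaré Anal. Non Linéaire*, 35(1):1–25, 2018] requires positive transverse dispersivity.

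## 1. Introduction

### 1.1. The displacement model

Let $\Omega\subset\mathbb R^2$ be a reservoir with permeability $K$ and porosity $\Phi$. The pressure $p$, Darcy velocity $u$ and concentration $c$ of an incompressible mixture satisfy, in $Q_T=\Omega\times(0,T)$,

$$
\begin{gathered}
u=-\frac{K}{\mu(c)}\nabla p,\qquad \operatorname{div}u=(a-b)\nu,\qquad \int_\Omega p=0,\\
\Phi\,\partial_tc-\operatorname{div}\big(\mathbf D(x,u)\nabla c-cu\big)+bc\,\nu=a\hat c\,\nu,\\
u\cdot\mathbf n=\mathbf D(x,u)\nabla c\cdot\mathbf n=0\ \text{ on }\partial\Omega,\qquad c(\cdot,0)=c_0 .
\end{gathered}\tag{1.1}
$$

The measure $\nu$ carries the wells, $a$ and $b$ are the injection and production rates, and $\hat c$ is the injected concentration. Peaceman's tensor [19] is

$$
\mathbf D(x,u)=\Phi(x)\Big(d_m\mathbf I+d_l\frac{u\otimes u}{|u|}+d_t\Big(|u|\mathbf I-\frac{u\otimes u}{|u|}\Big)\Big).
$$

Here $d_m$ is the molecular diffusion, and $d_l,d_t$ are the longitudinal and transverse dispersivities. A standard viscosity is Koval's law [16] with mobility ratio $M$,

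$$
\mu(c)=\mu(0)\big(1+(M^{1/4}-1)c\big)^{-4}.\tag{1.2}
$$

This article concerns the case

$$
d_m=d_t=0,\qquad d_l>0 .
$$

### 1.2. Principal contributions

For $d_m>0$ and distributed wells, existence is due to Feng [11] and Chen and Ewing [3]. Measure wells were treated by Fabrie and Gallouët [10] for bounded tensors, and by Droniou and Talbot [8] for Peaceman's tensor. Amirat and Ziani [1] let $d_m\to0$ with $L^2$ wells. The closest result is that of Droniou and Talbot [9, Theorem 2.2], who obtain existence for $d_m=0$ with measure wells. Its estimates rest on the inequality

$$
\mathbf D(x,u)\xi\cdot\xi\ge \Phi\min(d_l,d_t)|u||\xi|^2,
$$

and its notion of solution involves a full concentration gradient wherever $u\ne0$. Both require $d_t>0$.

We extend this existence theorem to $d_t=0$ in two planar settings.

* Theorem 2.3 covers **every choice of well rates**, for point wells in a regular reservoir, under a condition on $\mu$.
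* Theorem 2.4 covers **every viscosity** in $C^2$, for generic well rates. It keeps the hypotheses of [9] on the domain and permeability, and drops the convexity of $\mu$ and $1/\mu$ assumed there.

We know of no earlier existence theorem for the coupled problem in this regime.

The difficulty is that the concentration can oscillate across streamlines without dissipating energy, while the oscillations change the effective viscosity. Our first step is an $H^1$ estimate for $|K\nabla p|^{-1/2}K\nabla p$ that uses only longitudinal dissipation. It starts from the rewriting of the pressure equation in [1], and is related to the second-order estimates of Cianchi and Maz'ya [4]. The use of cutoffs, of $BV$ estimates in time, and of elliptic uniqueness at fixed times follows [9].

For Theorem 2.3 we show that oscillations cannot appear. The strategy of propagating a convexity defect comes from compressible flow [18]. We combine it with commutator estimates from [6, 17] and a Gronwall argument in the manner of Yudovich [23]. The new ingredients are an entropy adapted to $\mu$ and a Hardy inequality along the streamlines at a well.

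For Theorem 2.4 we show that the orientation of an oscillation cannot change instantaneously. A small, rapid modulation of the rates turns the streamlines too quickly for oscillations to follow. This uses H-measures [13, 22] and a theorem of Jääskeläinen [15].

### 1.3. Why purely longitudinal dispersion?

Molecular diffusion is often neglected because mechanical dispersion dominates it. The transverse dispersivity is in turn usually much smaller than the longitudinal one. The case $d_m=d_t=0$ retains only the largest of the three effects. It also removes the mechanism that damps thin viscous fingers, so compactness must come from the evolution itself.

## 2. Assumptions and main results

### 2.1. Assumptions on the data

We refer to the following as Hypotheses (H).

* $T>0$, $d_l>0$, and $\Omega\subset\mathbb R^2$ is bounded, open, connected and Lipschitz.
* $K$ is symmetric, measurable, bounded and uniformly elliptic. The porosity is positive, with $\Phi,1/\Phi\in L^\infty(\Omega)$.
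* $\mu\in C^2([0,1];(0,\infty))$.
* $\nu$ is a finite nonnegative measure on $\Omega$.
* There is an open set $\Omega_0\subset\Omega\setminus\operatorname{supp}\nu$, of full Lebesgue measure in $\Omega$, on which $K$ and $\Phi$ are locally Lipschitz.
* $a,b,\hat c\in L^\infty(0,T;C(\overline\Omega))$ and $c_0\in L^\infty(\Omega)$, with $a,b\ge0$ and $0\le \hat c,c_0\le1$.
* The net rate $q=a-b$ belongs to the Banach space
$$
\mathcal R=\Big\{q\in L^\infty(0,T;C(\overline\Omega)):\ \int_\Omega q(\cdot,t)\,d\nu=0\text{ for a.e. }t\Big\}.
$$

We write

$$
\lambda=1/\mu,\qquad \kappa=\mu'/\mu,\qquad \alpha=d_l\Phi .
$$

The space $W^{1,r}_\star(\Omega)$ consists of the functions in $W^{1,r}(\Omega)$ with zero mean. Unlabelled integrals and the norms $\|\cdot\|_r$ are spatial.

Constants $C$ may depend on $\Omega,T,K,\Phi,\mu,d_l,\nu$, on upper bounds for $a$ and $b$, and on fixed exponents and auxiliary functions. They never depend on time, $c_0$, $\hat c$ or a regularisation parameter.

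### 2.2. The derivative of the concentration along streamlines

The dispersive flux involves only $u\cdot\nabla c$, which can be defined without reference to an approximating sequence.

**Definition 2.1.** Let $u\in L^1(Q_T)^2$ satisfy $\operatorname{div}u=q\nu$, and let $c\in L^\infty(Q_T)$. We say that $c$ has *streamline derivative* $g$ and *well value* $c_\nu\in L^\infty(\nu\otimes dt)$ if $|u|g\in L^1(Q_T)$ and

$$
\operatorname{div}(cu)=|u|g+c_\nu\,q\nu\qquad\text{in }\mathcal D'(Q_T).
$$

Since $\nu$ is singular with respect to Lebesgue measure, this determines $g$ on $\{u\neq0\}$ and $c_\nu$ on $\{q\ne0\}$. For regular $c$ we recover $g=u\cdot\nabla c/|u|$, $c_\nu=c$ and $\mathbf D(x,u)\nabla c=\alpha gu$.

**Definition 2.2.** A *weak solution* of (1.1) with $d_m=d_t=0$ is a triple $(p,u,c)$ with the following properties.

1. We have $0\le c\le1$, $p\in L^\infty(0,T;W^{1,r}_\star(\Omega))$ for all $r<2$, and $u=-\lambda(c)K\nabla p$. For a.e. $t$ and all $\varphi\in C^\infty(\overline\Omega)$,
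$$-\int u\cdot\nabla\varphi=\int q\varphi\,d\nu .$$
2. The function $c$ has a streamline derivative $g$ with $|u|^{1/2}g\in L^2(Q_T)$, and a well value $c_\nu\in[0,1]$.
3. For all $\varphi\in C_c^\infty(\overline\Omega\times[0,T))$,
$$
\int_{Q_T}\big(-\Phi c\,\partial_t\varphi+(\alpha g-c)u\cdot\nabla\varphi\big)+\int_0^T\!\!\int(bc_\nu-a\hat c)\varphi\,d\nu\,dt=\int\Phi c_0\varphi(\cdot,0).
$$
4. For every convex $\eta\in C^2([0,1])$ and a.e. $t$,
$$
\int\Phi\eta(c(t))+\int_0^t\!\!\int\alpha\eta''(c)|u|g^2\le\int\Phi\eta(c_0)+\int_0^t\!\!\int\big(a\eta(\hat c)-b\eta(c_\nu)\big)\,d\nu\,ds .
$$

By Hölder's inequality, the flux $\alpha gu$ lies in $L^2(0,T;L^r)$ for $r<4/3$. Hence $\Phi\partial_tc\in L^2(0,T;(W^{1,s})')$ for $s>4$. These are the classes obtained in [9] for $d_t>0$.

### 2.3. Main results

For $\xi,k\in[0,1]$, put

$$
P(\xi,k)=\frac{\mu(\xi)+\mu(k)+\mu'(\xi)(\xi-k)}{2\mu(\xi)} .
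$$

We say that $\mu$ satisfies (V) if there are $h\in C^1([0,1];(0,\infty))$ and $\delta>0$ such that

$$
h(\xi)P(\xi,k)^2\le h(k)+h'(k)(\xi-k)-\delta(\xi-k)^2\qquad\text{for all }\xi,k\in[0,1].\tag{V}
$$

An affine $\mu$ has $P\equiv1$, so it satisfies (V) for every mobility ratio. Appendix A shows that (1.2) satisfies (V) for $1/7\le M\le7$.

**Theorem 2.3.** *Assume* (H) *and* (V). *Suppose that $\partial\Omega$ is $C^2$, that $K$ and $\Phi$ are Lipschitz on $\overline\Omega$, and that $\nu$ has finite support. Then* (1.1) *with $d_m=d_t=0$ has a weak solution.*

**Theorem 2.4.** *Let $\Omega,T,K,\Phi,\mu,d_l,\nu$ be as in* (H), *and suppose that $\operatorname{supp}\nu$ contains at least three points of $\Omega$. There is a dense $G_\delta$ set $\mathcal G\subset\mathcal R$ such that, for all $a,b,\hat c,c_0$ as in* (H) *with $a-b\in\mathcal G$, problem* (1.1) *with $d_m=d_t=0$ has a weak solution. The same holds with $\mathcal R$ replaced by its subspace of rates that are continuous in time.*

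**Remark 2.5.** The natural complete statement would be existence under (H) alone, together with its three-dimensional analogue. We do not prove it.

A formal calculation, not used below, suggests that the argument for Theorem 2.3 needs some restriction on $\mu$. Consider a front $\bar c(x_1/\sqrt t)$ issuing from a jump. In scaled variables, perturbations of very high transverse frequency obey $\partial_t(\mu(\bar c)w)=\mu(\bar c)\partial_1^2w$. For large $M$ this equation has modes $t^\beta f(x_1/\sqrt t)$ with $\beta>0$, which start from zero.

## 3. Approximate problems and associated estimates

Call a measurable function $\ell$ on $\Omega$ a *mobility* if $\min\lambda\le\ell\le\max\lambda$. We use Meyers' theorem for the Neumann problem [12], in its dual form. There is $r_0<2$ such that, for $r_0\le r\le2$, the operator $-\operatorname{div}(\ell K\nabla\cdot)$ is an isomorphism from $W^{1,r}_\star$ onto the functionals on $W^{1,r'}$ that vanish on constants. Its inverse is bounded uniformly in $\ell$.

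For $r<2$ the space $W^{1,r'}$ embeds compactly in $C(\overline\Omega)$. Every finite signed measure $F$ of zero mass therefore has a unique potential

$$
p[\ell,F]\in\bigcap_{r<2}W^{1,r}_\star(\Omega),\qquad \|p[\ell,F]\|_{W^{1,r}}\le C|F|(\Omega).\tag{3.1}
$$

It depends continuously on $F$ under weak-$*$ convergence. It also depends continuously on $\ell$ under convergence in measure: for a fixed $F$ and $r_0\le r<2$, we have $\|\nabla(\tilde p-p)\|_r\le C\|(\tilde\ell-\ell)\nabla p\|_r$.

**Lemma 3.1.** *If $|F|(\Omega)\le C$, then $p=p[\ell,F]$ satisfies $|\{|p|\ge L\}|\le Ce^{-L/C}$ for all $L>0$.*

*Proof.* By approximation we may take $F\in L^2$. Testing with $\varphi=\min((p-l)^+,L)$ gives $\|\nabla\varphi\|_2^2\le CL$. By (3.1), $\varphi$ vanishes on half of $\Omega$ once $l\ge C$. The Sobolev–Poincaré inequality then gives

$$
L|\{p>l+L\}|^{1/2}\le\|\varphi\|_2\le C\|\nabla\varphi\|_1\le CL^{1/2}|\{p>l\}|^{1/2}.
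$$

Fix a large $L$ and iterate. The same argument applies to $-p$. ∎

We regularise with a $6$-Laplacian. This makes the concentration continuous in space, so the wells need no smoothing. Let $W=W^{1,6}(\Omega)$ and $0<\varepsilon\le1$.

**Definition 3.2.** An *$\varepsilon$-solution* is a function $c\in L^6(0,T;W)\cap C([0,T];L^2)$ with $0\le c\le1$, $\Phi\partial_tc\in L^{6/5}(0,T;W')$ and $c(0)=c_0$, such that for a.e. $t$ and all $\varphi\in W$,

$$
\langle\Phi\partial_tc,\varphi\rangle_{W',W}+\int\big(\varepsilon|\nabla c|^4\nabla c+\mathbf D(x,u)\nabla c\big)\cdot\nabla\varphi+\int\varphi\,u\cdot\nabla c+\int a(c-\hat c)\varphi\,d\nu=0.\tag{3.2}
$$

Here $p=p[\lambda(c),q\nu]$ and $u=-\lambda(c)K\nabla p$.

**Proposition 3.3.** *Under* (H), *$\varepsilon$-solutions exist. Each of them satisfies, for convex $\eta\in C^2$,*

$$
\frac d{dt}\int\Phi\eta(c)+\int\eta''(c)\big(\varepsilon|\nabla c|^6+\mathbf D\nabla c\cdot\nabla c\big)+\int b\eta(c)\,d\nu\le\int a\eta(\hat c)\,d\nu .\tag{3.3}
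$$

*Proof.* Given $z\in L^2(Q_T)$ with $0\le z\le1$, define $u$ using the mobility $\lambda(z)$. It is bounded in $L^\infty(0,T;L^{3/2})$.

For this $u$, the spatial operator in (3.2) is continuous from $W$ to $W'$, with norm at most $C(1+\|c\|_W^5)$. We have

$$
\int w\,u\cdot\nabla w+\int aw^2\,d\nu=\frac12\int(a+b)w^2\,d\nu\ge0\qquad(w\in W).
$$

The operator is thus monotone, and coercive for the seminorm $\|\nabla c\|_6$. The theory of monotone evolution equations [20, Section III.4], with pivot space $L^2(\Omega,\Phi\,dx)$, gives a unique solution $c$.

Test with $\eta'(c)$, where $\eta\in C^2(\mathbb R)$ is convex and $\eta''$ is bounded. The pressure equation and the inequality $\eta(c)+\eta'(c)(\hat c-c)\le\eta(\hat c)$ give (3.3). Choosing $\eta\ge0$ vanishing exactly on $[0,1]$ shows that $0\le c\le1$. Choosing $\eta(c)=c^2$ bounds $c$ in $L^6(0,T;W)$ independently of $z$, and hence bounds $\Phi\partial_tc$ in $L^{6/5}(0,T;W')$. By the Aubin–Lions lemma, the map $z\mapsto c$ has precompact range in $L^2(Q_T)$.

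If $z_n\to z$, then $u_n\to u$ and $\mathbf D(\cdot,u_n)\to\mathbf D(\cdot,u)$ in $L^{3/2}(Q_T)$. Testing the difference of the equations with $c_n-c$ and using monotonicity gives $c_n\to c$ in $L^2(Q_T)$. Schauder's theorem provides a fixed point. ∎

To an $\varepsilon$-solution we associate

$$
v=-K\nabla p,\qquad \sigma=|v|^{-1/2}v,\qquad G=\sigma\cdot\nabla c,\qquad \mathcal D(t)=1+\int\big(\varepsilon|\nabla c|^6+G^2\big),
$$

with $\sigma=0$ where $v=0$. Then $u\cdot\nabla c=\lambda(c)|\sigma|G$ and $\mathbf D\nabla c=\alpha\lambda(c)G\sigma$. From (3.1) and (3.3),

$$
\int_0^T\mathcal D\le C,\qquad \|v(t)\|_r\le C\quad(r<2).\tag{3.4}
$$

For $f\in C^1([0,1])$ we have $f(c)v=(f\mu)(c)u$. Therefore

$$
\operatorname{div}(f(c)v)=|\sigma|\,(f'+f\kappa)(c)\,G+(f\mu)(c)\,q\nu,\tag{3.5}
$$

with zero normal flux on $\partial\Omega$.

Finally, let $\eta\in C^2([0,1])$, and let $\varphi$ be Lipschitz with compact support in $\Omega_0$. Testing (3.2) with $\eta'(c)\varphi$ gives

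$$
\begin{aligned}
\frac d{dt}\int\Phi\eta(c)\varphi&+\int\varphi\,\eta''(c)\big(\varepsilon|\nabla c|^6+\alpha\lambda(c)G^2\big)\\
&+\int(\lambda\eta')(c)\,G\,\big(|\sigma|\varphi+\alpha\sigma\cdot\nabla\varphi\big)=-\varepsilon\int\eta'(c)|\nabla c|^4\nabla c\cdot\nabla\varphi .
\end{aligned}\tag{3.6}
$$

The flux $\varepsilon|\nabla c|^4\nabla c$ is $O(\varepsilon^{1/6})$ in $L^{6/5}(Q_T)$. Equation (3.6) also shows that

$$
\Big|\frac d{dt}\int\Phi\eta(c)\varphi\Big|\le C\mathcal D(t).\tag{3.7}
$$

## 4. Passing to the limit

### 4.1. Weighted elliptic regularity

**Lemma 4.1.** *For $\theta\in C_c^\infty(\Omega_0)$, every $\varepsilon$-solution satisfies*

$$
\|\theta\sigma(t)\|_{H^1}^2\le C\mathcal D(t)\qquad\text{for a.e. }t .
$$

*Under the hypotheses of Theorem 2.3, this also holds for $\theta\in C^\infty(\overline\Omega)$ vanishing near the wells, and $\sigma\cdot\mathbf n=0$ on $\partial\Omega$.*

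*Proof. Step 1: qualitative regularity.* Fix $t$ with $c(t)\in W$, and work near $\operatorname{supp}\theta$. For a cutoff $\zeta$ vanishing near the wells, $\zeta p$ solves a Neumann problem with data in $(H^1)'$. By the uniqueness in Meyers' theorem, $\zeta p\in H^1$.

The coefficient $\lambda(c)K$ is locally Hölder continuous, so $\nabla p$ is locally bounded. By (3.5), $\operatorname{div}v=|\sigma|\kappa(c)G$ is then locally in $L^2$. Since $K$ is Lipschitz there, $p$ is locally in $H^2$. These statements hold up to a $C^2$ boundary, where $v\cdot\mathbf n=0$.

*Step 2: a pointwise inequality.* We have $Dv=-KD^2p+O(|v|)$. The matrix $KD^2p$ is similar to the symmetric matrix $H=K^{1/2}D^2p\,K^{1/2}$, and $|H|^2=(\operatorname{tr}H)^2-2\det H$. Since $(\operatorname{div}v)^2\le C|v|G^2$, Young's inequality yields $\gamma>0$ such that

$$
\gamma|Dv|^2\le-\det Dv+C\big(|v|G^2+|v|^2\big).\tag{4.1}
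$$

For $\tau>0$, let $N=(\tau+|v|^2)^{1/2}$ and $\sigma_\tau=N^{-1/2}v$. The derivative of the map $v\mapsto\sigma_\tau$ is symmetric, with eigenvalues in $[\frac12N^{-1/2},N^{-1/2}]$. Multiplying (4.1) by its determinant gives

$$
\tfrac\gamma2|D\sigma_\tau|^2\le-\det D\sigma_\tau+C(G^2+|v|).
$$

Consequently $w=\theta\sigma_\tau$ satisfies $\frac\gamma4|Dw|^2\le-\det Dw+C(G^2+|v|)$.

*Step 3: integration.* If $w$ has compact support, then $\int\det Dw=0$. If $w\in H^1$ is tangent to a $C^2$ boundary, then $|\int\det Dw|\le C\int_{\partial\Omega}|w|^2$ by [14, Theorem 3.1.1.1]. The trace inequality bounds this by $\frac\gamma8\|Dw\|_2^2+C\|w\|_2^2$. In both cases $\|w\|_{H^1}^2\le C\mathcal D$. Let $\tau\to0$. ∎

### 4.2. Extraction of converging sequences

Let $(c_n)$ be a sequence of $\varepsilon_n$-solutions. Their rates, initial data and injected concentrations may depend on $n$, provided the rates stay bounded. We discard the null set of times at which a preceding estimate fails for some $n$.

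By (3.7), Helly's theorem and density, there is a subsequence such that

$$
f(c_n(t))\rightharpoonup\langle f\rangle(t)\quad\text{weak-}*\text{ in }L^\infty(\Omega),\qquad\text{for all }t\text{ and all }f\in C([0,1]).
$$

Define the mean and the variance by

$$
k=\langle c\rangle,\qquad V=\langle c^2\rangle-k^2 .
$$

Then $\|c_n-k\|_{L^2(Q_T)}^2\to\int_{Q_T}V$.

**Lemma 4.2.** *Suppose that, along some subsequence, $\mathcal D_n(t_n)$ is bounded, $\lambda(c_n(t_n))\rightharpoonup\ell$, and $q_n(t_n)\to\bar q$ uniformly. Then $p_n(t_n)\to p[\ell,\bar q\nu]$ strongly in $W^{1,r}$ for all $r<2$, along that subsequence.*

*Proof.* By Lemma 4.1 and Rellich's theorem, a further subsequence of $\sigma_n(t_n)$ converges a.e. By (3.4) and Vitali's theorem, $\nabla p_n(t_n)$ converges in every $L^r$ with $r<2$. We can therefore pass to the limit in the pressure equation. The uniqueness in (3.1) identifies the limit. ∎

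Suppose now that the data are fixed and $\varepsilon_n\to0$. Set

$$
p(t)=p[\langle\lambda\rangle(t),q(t)\nu],\qquad v=-K\nabla p,\qquad\sigma=|v|^{-1/2}v .
$$

For every $R$, Lemma 4.2 gives $\mathbf 1_{\{\mathcal D_n(t)\le R\}}\|v_n(t)-v(t)\|_r\to0$ for a.e. $t$. Since $|\{\mathcal D_n>R\}|\le C/R$, it follows that

$$
v_n\to v\ \text{ in }L^r(Q_T)\quad(r<2),\qquad \sigma_n\to\sigma\ \text{ in }L^2(Q_T).\tag{4.2}
$$

Moreover, $\theta\sigma\in L^2(0,T;H^1)$ for the cutoffs of Lemma 4.1.

### 4.3. Reduction to compactness of the concentration

**Lemma 4.3.** *If the data are fixed, $\varepsilon_n\to0$ and $V=0$ a.e., then $c=k$, $p$ and $u=\lambda(c)v$ form a weak solution.*

*Proof.* We have $c_n\to c$ in $L^2(Q_T)$ and $u_n\to u$ in $L^1(Q_T)$. Along a subsequence, $\lambda(c_n)^{1/2}G_n\rightharpoonup Z$ in $L^2(Q_T)$, and $c_n\rightharpoonup c_\nu$ weak-$*$ in $L^\infty(\nu\otimes dt)$.

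Put $g=|u|^{-1/2}Z$ on $\{u\ne0\}$ and $g=0$ elsewhere. By (4.2),

$$
u_n\cdot\nabla c_n\rightharpoonup|u|g,\qquad \mathbf D(\cdot,u_n)\nabla c_n\rightharpoonup\alpha gu\qquad\text{in }L^1(Q_T).
$$

For $\varphi\in C^\infty(\overline\Omega)$, the pressure equation gives

$$
\int\varphi\,u_n\cdot\nabla c_n=-\int c_nu_n\cdot\nabla\varphi-\int qc_n\varphi\,d\nu .
$$

Its limit is property 2 of Definition 2.2. Substituting it in (3.2) and passing to the limit gives property 3. Property 1 holds by construction. Property 4 follows from (3.3) by weak lower semicontinuity. ∎

## 5. Proof of Theorem 2.3

In this section the data are fixed, $\varepsilon_n\to0$, and $\Omega_0=\Omega\setminus\operatorname{supp}\nu$. By Lemma 4.3 it suffices to show that $V=0$.

### 5.1. Excising the wells and the boundary

Place a well at the origin, and write $r=|x|$ and $\omega(r)=(r\log r)^{-2}$.

**Lemma 5.1.** *There is a disc $B$ centred at the well such that every $\varepsilon$-solution satisfies, for a.e. $t$,*

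$$
\int_B\omega\,|v|\,\big(c-c(0,t)\big)^2\le C\mathcal D(t).
$$

*Proof.* Let $B$ and $B'$ be the discs of radii $\rho$ and $2\rho$. Take $\rho$ so small that $\overline{B'}\subset\Omega$ contains no other well and $|\log r|\ge2$ on $B'$. Then

$$
\int_r^{\rho}\omega(s)\,ds\le\omega(r)^{1/2},\qquad \int_B\frac{\omega(|x|)}{|x-y|}\,dx\le C\omega(|y|)^{1/2}\quad(y\in B').\tag{5.1}
$$

The first bound follows from $-(\omega^{1/2})'\ge\omega$. For the second, split the integral at $|x|=|y|/2$ and $|x|=2|y|$.

*Step 1: subtracting the singular flow.* By (3.5), $\operatorname{div}v=\beta\delta_0+|\sigma|\kappa(c)G$ in $B'$, with $|\beta|\le C$. Let $\Gamma$ be the fundamental solution of $-\operatorname{div}(K(0)\nabla\cdot)$, so that

$$
-K(0)\nabla\Gamma=\frac{x}{2\pi\sqrt{\det K(0)}\;K(0)^{-1}x\cdot x}.
$$

Put $v_0=-\beta K\nabla\Gamma$ and $w=v-v_0$. Let $e=x/r$ if $\beta\ge0$, and $e=-x/r$ otherwise. Since $K$ is Lipschitz, we can reduce $\rho$, independently of the solution, so that on $B'$

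$$
C^{-1}|\beta|/r\le|v_0|\le C|\beta|/r,\qquad v_0\cdot e\ge\tfrac9{10}|v_0| .
$$

Also $\operatorname{div}v_0=\beta\delta_0+O(|\beta|/r)$.

Let $E=\{x\in B':|w|>|v_0|/4\}$ and $F=|G|+r^{-1/2}$. Then $\|F\|_{L^2(B')}^2\le C\mathcal D$. Considering $E$ and its complement separately, we find

$$
|\operatorname{div}w|\le C\big(|v_0|^{1/2}+\mathbf 1_E|w|^{1/2}\big)F,\qquad |v|\le2\,v\cdot e+15\,\mathbf 1_E|w| .\tag{5.2}
$$

*Step 2: estimate on $E$.* We claim that $X:=\int_E\omega|w|\le C\mathcal D$.

Write $\mathcal If(x)=\int_{B'}f(y)|x-y|^{-1}dy$. For Lipschitz coefficients, the gradient of the Dirichlet Green function of $B'$ is bounded by $C|x-y|^{-1}$ [7]. Together with the interior gradient estimate for the homogeneous equation and $\|w\|_{L^1(B')}\le C$, this gives

$$
|w|\le C\big(1+\mathcal I|\operatorname{div}w|\big)\quad\text{on }B .\tag{5.3}
$$

We first check that $X$ is finite. If $\beta=0$, then $v$ is bounded on $B'$ as in Lemma 4.1, and $\omega$ is integrable on $B'$. If $\beta\ne0$, then $\nabla c\in L^6$ gives $\operatorname{div}w\in L^{4/3}$, so $w\in L^4(B)$ by (5.3). On $E$ we have $\omega|w|\le C|\beta|^{-3}|w|^4$. In both cases the contribution of $B'\setminus B$ to $X$ is at most $C$.

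By (5.2) and (5.3), $|w|\le C(1+w_1+w_2)$ on $B$, where

$$
w_1=\mathcal I\big(|v_0|^{1/2}F\big),\qquad w_2=\mathcal I\big(\mathbf 1_E|w|^{1/2}F\big).
$$

On $E\cap B$, Young's inequality turns this into $|w|\le C(1+w_1^2/|v_0|+w_2)$. The middle term is omitted if $\beta=0$.

The Stein–Weiss inequality [21] states that $\int(\mathcal If)^2r^{-1}\le C\int f^2r$ in the plane. It gives

$$
\int_B\omega\frac{w_1^2}{|v_0|}\le\frac C{|\beta|}\int_B\frac{w_1^2}r\le\frac C{|\beta|}\int_{B'}r|v_0|F^2\le C\mathcal D .
$$

By (5.1),

$$
\int_B\omega w_2\le C\int_E\omega^{1/2}|w|^{1/2}F\le C(X\mathcal D)^{1/2}.
$$

Thus $X\le C\mathcal D+C(X\mathcal D)^{1/2}$, which proves the claim.

*Step 3: conclusion.* Let $Z=(c-c(0,t))^2$ and $\omega_\tau(r)=\omega(\max(r,\tau))$, where $0<\tau<\rho$. Define $\Theta(x)=\int_{|x|}^\rho\omega_\tau(s)\,ds$ on $B$, and $\Theta=0$ elsewhere. By (5.1), $\Theta\le2\omega_\tau^{1/2}$.

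The function $Z\Theta$ vanishes at every well, so $\int u\cdot\nabla(Z\Theta)=0$. With $Y=\int_B\omega_\tau|v|Z$, this gives

$$
\Big|\int_B\omega_\tau Z\,u\cdot e\Big|=\Big|\int\Theta\,u\cdot\nabla Z\Big|\le C(Y\mathcal D)^{1/2}.
$$

Multiply the second inequality of (5.2) by $\lambda(c)\omega_\tau Z$ and integrate. We obtain $Y\le C(Y\mathcal D)^{1/2}+CX$, hence $Y\le C\mathcal D$. Let $\tau\to0$. ∎

For the rest of the section, $p$, $v$ and $\sigma$ denote the limits of Section 4.2.

**Corollary 5.2.** *There are Lipschitz functions $0\le\chi_j\le1$, compactly supported in $\Omega_0$, such that $\chi_j\to1$ on $\Omega_0$ and*

$$
\int_{Q_T}V|\sigma\cdot\nabla\chi_j|^2\to0 .
$$

*Proof.* For a.e. $t$, choose a subsequence along which $\mathcal D_n(t)$ tends to its finite lower limit and $c_n(0,t)$ tends to some $\xi$. Lemmas 4.2 and 5.1, with $V\le\langle(c-\xi)^2\rangle$, give

$$
\int_B\omega|v(t)|V(t)\le C\liminf_n\mathcal D_n(t).
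$$

By Fatou's lemma, $\omega|v|V$ is integrable on $B\times(0,T)$.

Let $\varrho=\operatorname{dist}(\cdot,\partial\Omega)$. Near the boundary, $\sigma\cdot\nabla\varrho$ lies in $L^2(0,T;H^1)$ and has zero trace, by Lemma 4.1. By Hardy's inequality, $\varrho^{-1}\sigma\cdot\nabla\varrho$ is square integrable there.

For large $j$, take $\chi_j=\min\big(1,(j+1-\log|\log r|)^+\big)$ near each well, $\chi_j=\min\big(1,(j\varrho-1)^+\big)$ near the boundary, and $\chi_j=1$ elsewhere. Then $|\sigma\cdot\nabla\chi_j|^2$ is bounded by $\omega|v|$ near a well, and by $4\varrho^{-2}|\sigma\cdot\nabla\varrho|^2$ near the boundary. Dominated convergence applies. ∎

### 5.2. The limit equations

Extract a subsequence along which $(c_n,\mathbf 1_{\{v\ne0\}}G_n)$ generates a Young measure [2]. We extend the notation $\langle\cdot\rangle$ to integration against this measure, in the variables $(c,G)$. Inside brackets, functions written without an argument are evaluated at $c$. We have $\langle G^2\rangle\in L^1(Q_T)$, and $\langle G^2\rangle=0$ where $\sigma=0$.

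By (4.2), the limit of (3.5) is

$$
\operatorname{div}(\langle f\rangle v)=|\sigma|\,\langle(f'+f\kappa)G\rangle\quad\text{in }\Omega_0\times(0,T).\tag{5.4}
$$

Let $\varphi\ge0$ be Lipschitz with compact support in $\Omega_0$, and write $\mathcal L\varphi=|\sigma|\varphi+\alpha\sigma\cdot\nabla\varphi$. For convex $\eta\in C^2$, equation (3.6) and lower semicontinuity give

$$
\int\Phi\varphi\big(\langle\eta\rangle(t)-\eta(c_0)\big)+\int_0^t\!\!\int\Big(\alpha\varphi\langle\lambda\eta''G^2\rangle+\langle\lambda\eta'G\rangle\mathcal L\varphi\Big)\le0 .\tag{5.5}
$$

For $\eta(c)=c$ we have equality, and no sign condition on $\varphi$ is needed:

$$
\int\Phi\varphi\big(k(t)-c_0\big)+\int_0^t\!\!\int\langle\lambda G\rangle\mathcal L\varphi=0 .\tag{5.6}
$$

For bounded $w$, define the distribution $\partial_\sigma w=\operatorname{div}(w\sigma)-w\operatorname{div}\sigma$.

**Lemma 5.3.** *In $\Omega_0\times(0,T)$,*

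$$
\partial_\sigma k=\big\langle\big(1+(c-k)\kappa\big)G\big\rangle,\qquad \operatorname{div}(Vv)=|\sigma|\,\big\langle\big(2(c-k)+(c-k)^2\kappa\big)G\big\rangle .\tag{5.7}
$$

*For $\eta\in C^2$ and $\varphi$ as above,*

$$
\int\Phi\varphi\big(\eta(k(t))-\eta(c_0)\big)+\int_0^t\!\!\int\langle\lambda G\rangle\big(\alpha\varphi\,\eta''(k)\,\partial_\sigma k+\eta'(k)\mathcal L\varphi\big)=0 .\tag{5.8}
$$

*Proof. Step 1: mollification.* Let $\rho_\tau$ be an even spatial mollifier. For bounded $w$,

$$
\sigma\cdot\nabla(\rho_\tau*w)-\rho_\tau*\partial_\sigma w=\int\big(\sigma(x)-\sigma(y)\big)\cdot\nabla\rho_\tau(x-y)\,w(y)\,dy+\rho_\tau*(w\operatorname{div}\sigma).
$$

As in [6], it follows that

$$
\|\sigma\cdot\nabla(\rho_\tau*w)\|_{L^2}\le\|\partial_\sigma w\|_{L^2}+C\|D\sigma\|_{L^2}\|w\|_{L^\infty}.\tag{5.9}
$$

The norm on the left is over $U\times(0,T)$ and those on the right are over $U'\times(0,T)$, where $U\Subset U'\Subset\Omega_0$ and $\tau$ is small.

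By Lemma 4.1, $\operatorname{div}(c_n\sigma_n)=G_n+c_n\operatorname{div}\sigma_n$ is bounded in $L^2(0,T;L^2_{\rm loc}(\Omega_0))$. Hence $\partial_\sigma k$ belongs to this space. With $k_\tau=\rho_\tau*k$, estimate (5.9) shows that $\sigma\cdot\nabla k_\tau\rightharpoonup\partial_\sigma k$ there. In particular, $\partial_\sigma k=0$ where $\sigma=0$.

*Step 2: proof of (5.7).* For $f\in C^1$, passing to the limit in the product rule for $f(k_\tau)v$ gives

$$
\operatorname{div}(f(k)v)=|\sigma|\big(f'(k)\,\partial_\sigma k+f(k)\langle\kappa G\rangle\big).
$$

Compare this with (5.4). The choice $f(c)=c$ gives the first identity in (5.7), and then $f(c)=c^2$ gives the second.

*Step 3: proof of (5.8).* Since $\Phi$ is Lipschitz, we may test (5.6) with $\rho_\tau(x-\cdot)/\Phi$. Thus $k_\tau(x,\cdot)$ is absolutely continuous. The chain rule and Fubini's theorem give

$$
\int\Phi\varphi\big(\eta(k_\tau(t))-\eta(k_\tau(0))\big)+\int_0^t\!\!\int\langle\lambda G\rangle\mathcal L\varphi_\tau=0,\qquad \varphi_\tau=\Phi^{-1}\rho_\tau*\big(\Phi\varphi\,\eta'(k_\tau)\big).
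$$

The functions $\varphi_\tau$ converge to $\varphi\eta'(k)$ boundedly and in measure. Applying (5.9) to $w=\Phi\varphi\eta'(k_\tau)$ shows that $\sigma\cdot\nabla\varphi_\tau$ is bounded in $L^2(Q_T)$. Its weak limit is therefore $\partial_\sigma(\varphi\eta'(k))$. This is also the limit of $\sigma\cdot\nabla(\varphi\eta'(k_\tau))$, namely $\varphi\eta''(k)\partial_\sigma k+\eta'(k)\sigma\cdot\nabla\varphi$. Letting $\tau\to0$ proves (5.8). ∎

### 5.3. An entropy adapted to the viscosity

With $h$ given by (V), choose $\eta\in C^3([0,1])$ such that $\eta''=\mu/h$. The difference between the dissipations in (5.5) and (5.8) is $\alpha\varphi\mathcal Q$, where

$$
\mathcal Q=\langle\lambda\eta''G^2\rangle-\eta''(k)\langle\lambda G\rangle\,\partial_\sigma k .
$$

By (5.7), $\mathcal Q\in L^1(Q_T)$.

**Lemma 5.4.** *We have $\mathcal Q\ge0$ a.e. Moreover, suppose that $F(\xi,k)=\beta(k)(\xi-k)+O((\xi-k)^2)$ uniformly, with $\beta$ bounded. Then*

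$$
|\langle F(c,k)G\rangle|\le C(V\mathcal Q)^{1/2}\quad\text{a.e.}
$$

*Proof.* Fix $(x,t)$. Put $A_1=\mu(k)\lambda(c)$ and $A_2=1+(c-k)\kappa(c)$. Their average is $P=P(c,k)$. By (5.7),

$$
\mathcal Q=\Big\langle\frac{G^2}h\Big\rangle-\frac{\langle A_1G\rangle\langle A_2G\rangle}{h(k)}\ge\Big\langle\frac{G^2}h\Big\rangle-\frac{\langle PG\rangle^2}{h(k)} .
$$

Let $z=\langle PG\rangle/h(k)$. The right-hand side equals

$$
\Big\langle\frac{(G-zhP)^2}h\Big\rangle+z^2\big(h(k)-\langle hP^2\rangle\big).
$$

Since $\langle c-k\rangle=0$, averaging (V) gives $h(k)-\langle hP^2\rangle\ge\delta V$. Therefore

$$
\langle(G-zhP)^2\rangle+z^2V\le C\mathcal Q .
$$

Now write $\langle FG\rangle=\langle F(G-zhP)\rangle+z\langle FhP\rangle$. We have $\langle F^2\rangle\le CV$. Since $hP=h(k)+O(|c-k|)$ and $\langle c-k\rangle=0$, we also have $|\langle FhP\rangle|\le CV$. Both terms are thus bounded by $C(V\mathcal Q)^{1/2}$. ∎

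### 5.4. Strong convergence of the concentration

Define the finite quantities

$$
y(t)=\int V(t),\qquad S(t)=\int_0^t\!\!\int\mathcal Q,\qquad I(t)=\int_0^t\!\!\int|v|V .
$$

*Step 1: the defect inequality.* Subtract (5.8) from (5.5), with $\varphi=\chi_j$. This gives

$$
\int\Phi\chi_j\big(\langle\eta\rangle-\eta(k)\big)(t)+\int_0^t\!\!\int\alpha\chi_j\mathcal Q\le\int_0^t\!\!\int\big|\big\langle\lambda\,(\eta'-\eta'(k))\,G\big\rangle\big|\,|\mathcal L\chi_j| .
$$

By Lemma 5.4, the bracket on the right is at most $C(V\mathcal Q)^{1/2}$ in absolute value. Corollary 5.2 removes the term containing $\nabla\chi_j$ as $j\to\infty$. Since $\eta$ is uniformly convex, we obtain $y+S\le C(IS)^{1/2}$. Hence

$$
y+S\le CI .\tag{5.10}
$$

*Step 2: control of the unbounded velocity.* Let $p_L=\max(-L,\min(p,L))$. For a.e. $t$ we have $\sigma(t)\in H^1_{\rm loc}(\Omega_0)$. So $v(t)\in L^2_{\rm loc}(\Omega_0)$, and $\chi_jp_L\in H^1\cap L^\infty$ is an admissible test function for $\operatorname{div}(Vv)$. By (5.7) and Lemma 5.4, $|\operatorname{div}(Vv)|\le C(|v|V\mathcal Q)^{1/2}$. Thus

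$$
\int_{\{|p|<L\}}\chi_jV|v|^2\le-C\int\chi_jVv\cdot\nabla p_L\le CL\int\Big((|v|V\mathcal Q)^{1/2}+V|\sigma||\sigma\cdot\nabla\chi_j|\Big).
$$

Integrate in time and let $j\to\infty$. Corollary 5.2 and (5.10) give

$$
\int_0^t\!\!\int_{\{|p|<L\}}V|v|^2\le CL(IS)^{1/2}\le CLI .
$$

On the remaining set, Lemma 3.1 and Hölder's inequality give $\int_{\{|p|\ge L\}}|v|\le Ce^{-L/C}$. By the Cauchy–Schwarz inequality,

$$
I(t)\le\big(CLI(t)\big)^{1/2}\Big(\int_0^ty\Big)^{1/2}+Ce^{-L/C}.
$$

*Step 3: conclusion.* Combining this with (5.10), we find $C_0$ such that, for every $L\ge1$,

$$
y(t)\le C_0L\int_0^ty+C_0e^{-L/C_0}\quad\text{for a.e. }t.
$$

Suppose that $y=0$ a.e. on $(0,t_1)$, where $t_1\ge0$. Gronwall's lemma gives $y(t)\le C_0e^{C_0L(t-t_1)-L/C_0}$ for a.e. $t>t_1$. Letting $L\to\infty$ shows that $y=0$ a.e. up to time $\min(T,t_1+C_0^{-2})$. Starting from $t_1=0$, we reach $T$ in finitely many steps. Hence $V=0$, and Theorem 2.3 follows from Lemma 4.3. ∎

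## 6. Proof of Theorem 2.4

We now assume only the hypotheses of Theorem 2.4.

### 6.1. The orientation of oscillations

**Lemma 6.1.** *Let $\psi\in C^\infty(S^1)$ be real and even, and let $\mathcal T$ be the Fourier multiplier with symbol $\psi(\xi/|\xi|)$. Let $\theta\in C_c^\infty(\Omega_0)$. For every $\varepsilon$-solution, the function $w=\theta\Phi c$ satisfies*

$$
\Big|\frac d{dt}\int_{\mathbb R^2}w\,\mathcal Tw\Big|\le C\mathcal D(t).
$$

*Proof.* The map $c\mapsto\theta\,\mathcal T(\theta\Phi c)$ is bounded on $W$ and symmetric on $L^2(\Omega,\Phi\,dx)$. The integral is therefore absolutely continuous in time, with derivative $2\langle\Phi\partial_tc,\theta\mathcal Tw\rangle_{W',W}$. We evaluate this using (3.2).

The well term vanishes. The regularising term is at most $C\varepsilon\|\nabla c\|_6^5(1+\|\nabla c\|_6)\le C\mathcal D$. The other terms with no derivative on $\mathcal Tw$ are at most $C\|G\|_2\|\sigma\|_3\|\mathcal Tw\|_6\le C\mathcal D$.

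The remaining term is $\int\alpha\lambda(c)G\,\theta\sigma\cdot\nabla\mathcal Tw$. By Lemmas B.1 and 4.1,

$$
\|\theta\sigma\cdot\nabla\mathcal Tw\|_2\le C\|\theta\sigma\cdot\nabla w\|_2+C\|D(\theta\sigma)\|_2\|w\|_\infty\le C\mathcal D^{1/2}.
$$

So this term is also at most $C\mathcal D$. ∎

### 6.2. Turning the streamlines

Take disjoint closed discs $B_1,B_2,B_3\subset\Omega$ centred at points of $\operatorname{supp}\nu$. The set $U=\Omega\setminus(B_1\cup B_2\cup B_3)$ is connected. Choose continuous functions $\phi_i$ supported in $B_i$ with $\int\phi_i\,d\nu=1$. Put $f_1=\phi_1-\phi_3$ and $f_2=\phi_2-\phi_3$.

**Lemma 6.2.** *For every mobility $\ell$, the gradients of $p_1=p[\ell,f_1\nu]$ and $p_2=p[\ell,f_2\nu]$ are linearly independent a.e. in $U$.*

*Proof.* We use the following theorem of Jääskeläinen [15]. Let $F_1,F_2\in H^1_{\rm loc}$ solve the same equation $\partial_{\bar z}F=m_1\partial_zF+m_2\overline{\partial_zF}$ in a planar domain, with $\||m_1|+|m_2|\|_\infty<1$. If no nontrivial real combination of $F_1$ and $F_2$ is constant, then $\partial_zF_1$ and $\partial_zF_2$ are linearly independent over $\mathbb R$ a.e.

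In a disc $B\Subset U$, let $p_j^*$ be a stream function of $\ell K\nabla p_j$. The maps $F_j=p_j+ip_j^*$ solve such an equation, with coefficients determined by $\ell K$.

Suppose that $\beta_1F_1+\beta_2F_2$ is constant in $B$. By unique continuation for planar elliptic equations, $\beta_1p_1+\beta_2p_2$ is constant in $U$. Test its equation with a function equal to $1$ near $B_j$ and to $0$ near the other two discs. This gives $\beta_j=0$.

The theorem therefore applies. At a.e. point, $\partial_zF_j$ is the image of $\nabla p_j$ under a real-linear map that does not depend on $j$. The lemma follows. ∎

Let $(\zeta_1,\zeta_2)$ be continuous and $1$-periodic, and equal to $(0,0)$, $(1,0)$ and $(0,1)$ on three intervals of length $1/4$. We call these phases $0$, $1$ and $2$. Given $q\in\mathcal R$ and $\gamma>0$, set

$$
q^{(n)}(x,t)=q(x,t)+\gamma\big(\zeta_1(nt)f_1(x)+\zeta_2(nt)f_2(x)\big).\tag{6.1}
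$$

**Lemma 6.3.** *Let $c_n$ be $\varepsilon_n$-solutions with bounded rates, whose net rates satisfy $\|q_n-q^{(n)}\|_{\mathcal R}\to0$. Then the variance of Section 4.2 vanishes a.e. in $U\times(0,T)$.*

*Proof. Step 1: choice of three times.* By (3.4) and Fatou's lemma, a.e. $t_0$ is a Lebesgue point of $q$ at which

$$
\liminf_{n\to\infty}\ n\int_{t_0}^{t_0+1/n}\mathcal D_n<\infty .
$$

Fix such a $t_0$ and a subsequence along which these averages are bounded.

Each phase occupies a quarter of $[t_0,t_0+1/n]$. By Chebyshev's inequality, this interval contains times $t_n^l$ in phase $l$, for $l=0,1,2$, such that $\mathcal D_n(t_n^l)$ is bounded and $q(t_n^l)\to q(t_0)$ uniformly.

Since $\int_{t_0}^{t_0+1/n}\mathcal D_n\to0$, estimate (3.7) gives $f(c_n(t_n^l))\rightharpoonup\langle f\rangle(t_0)$ for every continuous $f$. Let $\ell=\langle\lambda\rangle(t_0)$. By Lemma 4.2, $v_n(t_n^l)$ converges strongly to some $v^l$, and

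$$
v^l-v^0=-\gamma K\nabla p[\ell,f_l\nu],\qquad l=1,2 .\tag{6.2}
$$

*Step 2: the three H-measures coincide.* The sequences $z_n^l=\Phi\,(c_n(t_n^l)-k(t_0))$ are bounded in $L^\infty$ and tend weakly to zero. By [13, 22], along a subsequence there are nonnegative measures $\mathfrak m^l$ on $\Omega_0\times S^1$ such that

$$
\int_{\mathbb R^2}\psi\Big(\frac\xi{|\xi|}\Big)\,\widehat{\theta_1z_n^l}\;\overline{\widehat{\theta_2z_n^l}}\,d\xi\to\int\theta_1\theta_2\,\psi\,d\mathfrak m^l
$$

for all real $\theta_1,\theta_2\in C_c(\Omega_0)$ and $\psi\in C(S^1)$. Each $\mathfrak m^l$ is even in $\xi$ and has spatial marginal $\Phi^2V(t_0)\,dx$.

At time $t_n^l$, the quadratic form of Lemma 6.1 converges to

$$
\int\theta\Phi k(t_0)\,\mathcal T\big(\theta\Phi k(t_0)\big)+\int\theta^2\psi\,d\mathfrak m^l .
$$

By that lemma, its variation over $[t_0,t_0+1/n]$ tends to zero. Hence $\mathfrak m^0=\mathfrak m^1=\mathfrak m^2=:\mathfrak m$.

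*Step 3: localisation.* At time $t_n^l$, Lemma 4.1 bounds

$$
\operatorname{div}(\Phi c_n\sigma_n)=\Phi G_n+c_n\operatorname{div}(\Phi\sigma_n)
$$

in $L^2_{\rm loc}(\Omega_0)$. Also $\sigma_n(t_n^l)\to\sigma^l=|v^l|^{-1/2}v^l$ in $L^2$. Therefore $\operatorname{div}(\theta z_n^l\sigma^l)\to0$ in $H^{-1}(\mathbb R^2)$ for every $\theta\in C_c^\infty(\Omega_0)$. Weak convergence controls the low frequencies, so

$$
\frac{\xi}{|\xi|}\cdot\widehat{\theta z_n^l\sigma^l}\to0\quad\text{in }L^2(\mathbb R^2).
$$

It follows that $\int\theta^2(\sigma^l\cdot\xi)^2\,d\mathfrak m=0$. To justify this, approximate $\sigma^l$ in $L^2$ by continuous fields. The errors are uniformly small, because $z_n^l$ and the marginal density of $\mathfrak m$ are bounded.

Thus $v^l(x)\cdot\xi=0$ for $\mathfrak m$-a.e. $(x,\xi)$ and $l=0,1,2$. By (6.2) and Lemma 6.2, these three vectors span $\mathbb R^2$ at a.e. point of $U$. Hence $\mathfrak m$ has no mass above $U$, and $V(t_0)=0$ a.e. in $U$. ∎

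### 6.3. The category argument

Let $\Pi_m$ be the projection onto the first $m$ vectors of an orthonormal basis of $L^2(\Omega)$. For $j\ge1$, let $\mathcal U_j$ be the set of $q\in\mathcal R$ for which there is an integer $m\ge1$ with the following property. Whenever

$$
\varepsilon<1/m,\qquad a,b\le j,\qquad \|a-b-q\|_{\mathcal R}<1/m,
$$

every $\varepsilon$-solution with rates $a,b$, and with any admissible $c_0,\hat c$, satisfies $\|c-\Pi_mc\|_{L^2(Q_T)}\le1/j$.

*The set $\mathcal U_j$ is open.* If $m$ works for $q$, then $2m$ works throughout the ball of radius $1/(2m)$ about $q$.

*The set $\mathcal U_j$ is dense.* Choose the discs of Section 6.2 so small that $T|\Omega\setminus U|<j^{-2}$. Fix $q\in\mathcal R$ and $\gamma>0$, and suppose that none of the rates $q^{(n)}$ in (6.1) belongs to $\mathcal U_j$. Taking $m=n$ gives a sequence as in Lemma 6.3 with $\|c_n-\Pi_nc_n\|_{L^2(Q_T)}>1/j$. Along a subsequence, however,

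$$
\|c_n-\Pi_nc_n\|_{L^2(Q_T)}\le\|c_n-k\|_{L^2(Q_T)}+\|k-\Pi_nk\|_{L^2(Q_T)}\to\Big(\int_{Q_T}V\Big)^{1/2}<\frac1j .
$$

This is a contradiction. Since $\gamma$ is arbitrary, $\mathcal U_j$ is dense.

By Baire's theorem, $\mathcal G=\bigcap_j\mathcal U_j$ is a dense $G_\delta$ set. Fix data with $a-b\in\mathcal G$. Take $\varepsilon_n$-solutions with $\varepsilon_n\to0$, and extract a subsequence as in Section 4.2.

For each $j\ge\max(\|a\|_\infty,\|b\|_\infty)$ there is $m$ such that $\|c_n-\Pi_mc_n\|_{L^2(Q_T)}\le1/j$ for large $n$. Weak convergence at every time gives $\Pi_mc_n\to\Pi_mk$ in $L^2(Q_T)$. Hence $\limsup_n\|c_n-k\|_{L^2(Q_T)}\le2/j$. Letting $j\to\infty$ gives $V=0$, and Lemma 4.3 provides a weak solution.

The perturbations in (6.1) are continuous in time, so the proof applies equally to the subspace of continuous rates. ∎

## Appendix A. Koval's viscosity law

**Lemma A.1.** *The law* (1.2) *satisfies* (V) *for $1/7\le M\le7$.*

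*Proof.* Condition (V) is preserved by affine changes of variable, by restriction to subintervals, and by multiplying $\mu$ by a constant. Since $1.63^4>7$, it suffices to treat $\mu(\xi)=\xi^{-4}$ on $[1,Y]$ with $Y=1.63$.

Put $s=\xi/k$, so that $1/Y\le s\le\xi$. Define

$$
\beta(s)=s^2+2s+3+\frac4s,\qquad \Lambda(s)=\beta(s)\Big(1+\frac{(s-1)^2\beta(s)}4\Big).
$$

Then $P=1+\frac12(s-1)^2\beta(s)$, so $P^2-1=(s-1)^2\Lambda(s)$. For $h_0(\xi)=(\xi-1)(Y-\xi)/\xi$, a direct computation gives

$$
h_0(k)+h_0'(k)(\xi-k)-h_0(\xi)P^2=\frac{(s-1)^2}\xi\Big[Y-(\xi-1)(Y-\xi)\Lambda(s)\Big].
$$

The function $\Lambda$ decreases on $(0,1]$ and increases on $[1,\infty)$. Evaluating it at the endpoints and using $\xi\ge s$, we obtain the following upper bounds.

| Range of $s$ | $\Lambda(s)$ | $(\xi-1)(Y-\xi)$ |
|---|---|---|
| $[0.61,\,1.42]$ | $16$ | $0.1$ |
| $[1.42,\,1.5]$ | $18.4$ | $0.0882$ |
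| $[1.5,\,1.63]$ | $25$ | $0.065$ |

Each product is at most $1.625<Y$. So $h_0$ satisfies the inequality in (V) for some $\delta>0$. Since $|P^2-1|\le C(\xi-k)^2$, the positive function $h_0+\tau$ satisfies it with $\delta/2$ when $\tau>0$ is small. ∎

## Appendix B. A commutator lemma

The following is a known endpoint case of Calderón's commutator estimate. We derive it from the Coifman–Meyer theorem [5]. That theorem states that a bilinear multiplier whose symbol satisfies $|\partial^\beta m(\xi,\xi')|\le C_\beta(|\xi|+|\xi'|)^{-|\beta|}$ for all $\beta$ is bounded from $L^2\times L^\infty$ to $L^2$.

**Lemma B.1.** *Let $\mathcal T$ be as in Lemma 6.1. If $s\in H^1(\mathbb R^2)$ and $w\in W^{1,6}(\mathbb R^2)$ have compact support, then*

$$
\|s\,\mathcal T\partial_jw-\mathcal T(s\,\partial_jw)\|_2\le C\|\nabla s\|_2\|w\|_\infty .
$$

*Proof.* By mollification we may assume that $s$ and $w$ are smooth. Extend $\psi$ to be homogeneous of degree zero. Take Littlewood–Paley decompositions $s=\sum s_l$ and $w=\sum w_{l'}$, with frequency variables $\xi$ and $\xi'$.

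For $l\le l'-4$, the symbol of the commutator is

$$
i\xi_j'\big(\psi(\xi')-\psi(\xi+\xi')\big)=-\xi_j'\int_0^1\nabla\psi(\xi'+\tau\xi)\,d\tau\cdot i\xi .
$$

The sum of these terms is a Coifman–Meyer multiplier applied to $(\nabla s,w)$.

For $|l-l'|\le3$, the sums $\sum s_l\mathcal T\partial_jw_{l'}$ and $\sum s_l\partial_jw_{l'}$ are each of that form, and $\mathcal T$ is bounded on $L^2$.

For $l'\le l-4$, put $W_l=\sum_{l'\le l-4}w_{l'}$. Then $\|\partial_jW_l\|_\infty+\|\mathcal T\partial_jW_l\|_\infty\le C2^l\|w\|_\infty$. The terms $s_l\mathcal T\partial_jW_l-\mathcal T(s_l\partial_jW_l)$ have frequencies in annuli of size $2^l$. By almost orthogonality, the squared $L^2$ norm of their sum is at most

$$
C\|w\|_\infty^2\sum_l4^l\|s_l\|_2^2\le C\|w\|_\infty^2\|\nabla s\|_2^2 .\qquad∎
$$

## References

1. Y. Amirat and A. Ziani. Asymptotic behavior of the solutions of an elliptic-parabolic system arising in flow in porous media. *Z. Anal. Anwendungen*, 23(2):335–351, 2004.
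2. J.M. Ball. A version of the fundamental theorem for Young measures. In *PDEs and Continuum Models of Phase Transitions*, Lecture Notes in Phys. 344, pages 207–215. Springer, 1989.
3. Z. Chen and R. Ewing. Mathematical analysis for reservoir models. *SIAM J. Math. Anal.*, 30(2):431–453, 1999.
4. A. Cianchi and V. Maz'ya. Second-order $L^2$-regularity in nonlinear elliptic problems. arXiv:1703.07446, 2017.
5. R.R. Coifman and Y. Meyer. Commutateurs d'intégrales singulières et opérateurs multilinéaires. *Ann. Inst. Fourier*, 28(3):177–202, 1978.
6. R.J. DiPerna and P.-L. Lions. Ordinary differential equations, transport theory and Sobolev spaces. *Invent. Math.*, 98:511–547, 1989.
7. G. Dolzmann and S. Müller. Estimates for Green's matrices of elliptic systems by $L^p$ theory. *Manuscripta Math.*, 88(2):261–273, 1995.
8. J. Droniou and K.S. Talbot. On a miscible displacement model in porous media flow with measure data. *SIAM J. Math. Anal.*, 46(5):3158–3175, 2014.
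9. J. Droniou and K.S. Talbot. Analysis of miscible displacement through porous media with vanishing molecular diffusion and singular wells. *Ann. Inst. H. Poincaré Anal. Non Linéaire*, 35(1):1–25, 2018. arXiv:1609.03244.
10. P. Fabrie and T. Gallouët. Modelling wells in porous media flow. *Math. Models Methods Appl. Sci.*, 10(5):673–709, 2000.
11. X. Feng. On existence and uniqueness results for a coupled system modeling miscible displacement in porous media. *J. Math. Anal. Appl.*, 194(3):883–910, 1995.
12. T. Gallouët and A. Monier. On the regularity of solutions to elliptic equations. *Rend. Mat. Appl. (7)*, 19(4):471–488, 1999.
13. P. Gérard. Microlocal defect measures. *Comm. Partial Differential Equations*, 16:1761–1794, 1991.
14. P. Grisvard. *Elliptic Problems in Nonsmooth Domains*. Pitman, 1985.
15. J. Jääskeläinen. On reduced Beltrami equations and linear families of quasiregular mappings. *J. Reine Angew. Math.*, 682:49–64, 2013. arXiv:1009.2614.
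16. E.J. Koval. A method for predicting the performance of unstable miscible displacement in heterogeneous media. *Soc. Pet. Eng. J.*, 3(2):145–154, 1963.
17. C. Le Bris and P.-L. Lions. Existence and uniqueness of solutions to Fokker–Planck type equations with irregular coefficients. *Comm. Partial Differential Equations*, 33:1272–1317, 2008.
18. P.-L. Lions. *Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models*. Oxford University Press, 1998.
19. D.W. Peaceman. Improved treatment of dispersion in numerical calculation of multidimensional miscible displacement. *Soc. Pet. Eng. J.*, 6(3):213–216, 1966.
20. R.E. Showalter. *Monotone Operators in Banach Space and Nonlinear Partial Differential Equations*. American Mathematical Society, 1997.
21. E.M. Stein and G. Weiss. Fractional integrals on $n$-dimensional Euclidean space. *J. Math. Mech.*, 7:503–514, 1958.
22. L. Tartar. H-measures, a new approach for studying homogenisation, oscillations and concentration effects in partial differential equations. *Proc. Roy. Soc. Edinburgh Sect. A*, 115:193–230, 1990.
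23. V.I. Yudovich. Non-stationary flows of an ideal incompressible fluid. *Zh. Vychisl. Mat. Mat. Fiz.*, 3:1032–1066, 1963.
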